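\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}
\usepackage[width=5.65in,height=7.8in,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OSigma}{\overline{\Sigma}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Resonance and critical sets without tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

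\subjclass[2020]{Primary 32S22; Secondary 13D05, 52C35}
\keywords{hyperplane arrangement, master function, resonance, critical set,
logarithmic form}

\begin{abstract}
Cohen, Denham, Falk and Varchenko proved that resonance in degree $p$ forces
the critical set of a master function to have codimension at most $p$, if the
underlying arrangement is free, or if it is tame and $p\le2$. We give a short
proof that applies to all arrangements and all $p$. It uses the algebra
generated by the Orlik--Solomon algebra and the polynomial forms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f_1,\dots,f_n$ be nonzero, pairwise nonproportional linear forms on
$V=\C^\ell$. Their kernels make up a central arrangement
$\A=\{H_1,\dots,H_n\}$, whose complement we call $M$. Put
$\omega_i=\d f_i/f_i$. For weights $\la\in\C^n$, the \emph{master function}
$\Phi_\la=\prod_i f_i^{\la_i}$ has logarithmic differential
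\[
\omega_\la=\la_1\omega_1+\dots+\la_n\omega_n ,
\]
and its critical points form the zero set $\Sigma_\la\subseteq M$ of
$\omega_\la$. The $\C$-algebra of rational forms generated by
$\omega_1,\dots,\omega_n$ is the Orlik--Solomon algebra $A=A(\A)$, see
\cite[Theorem~3.126]{OT}. Multiplication by $\omega_\la$ makes $A$ a cochain
complex, and we call $\la$ \emph{resonant} in degree $p$ if
$H^p(A,\omega_\la)\ne0$.

The same definitions make sense for affine arrangements. For an essential
arrangement with generic weights, Yuzvinsky \cite{Yuz} showed that the
cohomology is concentrated in degree $\ell$. By work of Varchenko \cite{Var}
and of Orlik and Terao \cite{OT95}, its dimension is then the number of
critical points. For certain discriminantal arrangements with special weights,
curves of critical points \cite{ScV} appear together with cohomology in degree
$\ell-1$ \cite{CV}.

Cohen, Denham, Falk and Varchenko \cite{CDFV} found a general statement of this
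kind. After coning to make the arrangement central, they extend $\Sigma_\la$ to
a closed subset $\OSigma_\la$ of $V$, defined in \S\ref{ss:ideal} below. Their
main result \cite[Theorem~4.1]{CDFV} says that resonance in degree $p$ implies
$\codim\OSigma_\la\le p$, provided that $\A$ is tame and that either $\A$ is
free or $p\le2$. Here, \emph{tame} means that the module $\Omega^j(\A)$ of
logarithmic $j$-forms has projective dimension at most $j$, for every $j$.
Their proof first resolves the ideal of a universal critical set and
specializes the weights. It then passes from $\Omega^\bullet(\A)$ to $A$ by
means of de Rham comparison theorems \cite{SV,WY} and a spectral sequence of
Farber \cite{Far}. Bath \cite{Bath} has since proved the comparison theorem of
\cite{WY} without tameness, which removes that hypothesis from the second
step. For arbitrary arrangements, related bounds were obtained in \cite{CDFV2}
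in the presence of decomposable cocycles, and by Dimca \cite{Dim}, using Hodge
theory, for the zeros of $\omega_\la$ on a good compactification.

In this note we give a direct proof of the inequality
$\codim\OSigma_\la\le p$, with no condition on the central arrangement $\A$ or
on $p$ (Theorem~\ref{thm:main}). The idea is to replace $\Omega^\bullet(\A)$ by
the smaller algebra $B$ generated by $A$ and the polynomial forms. Then $A$ is
just the part of $B$ of total degree zero, so no comparison theorem is needed.
Moreover, $B$ always satisfies the inequalities that define tameness.

The ingredients have appeared before. The holomorphic version of $B$ was
introduced by Dupont \cite[\S3]{Dup}, who computed the graded pieces of its
weight filtration, extending Deligne's calculation for normal crossings
\cite{Del}. The isomorphism \eqref{eq:gr} is a polynomial form of Dupont's
result, and we prove it in full. In degree one, $B$ corresponds to Dolgachev's
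logarithmic sheaf \cite{Dol}, which has a resolution of length one.
Lemma~\ref{lem:acyclic} is a variant of the acyclicity lemma of Peskine and
Szpiro \cite{PS}, and tameness is put to a similar use in
\cite[\S3.3]{CDFV}. What appears to be new is the application of $B$ to
critical sets, and the resulting removal of the hypotheses.

The argument has two parts. In \S\ref{sec:forms} we establish three properties
of $B$, and in \S\ref{sec:main} we deduce the theorem from them using the
Auslander--Buchsbaum formula. An example and a complement, neither of which is
needed for the proof, are given in \S\ref{sec:examples}.

\section{A complex of logarithmic forms}\label{sec:forms}

Throughout, $R=\C[x_1,\dots,x_\ell]$ is the coordinate ring of $V$, and
$Q=f_1\cdots f_n$. If $X\subseteq V$ is a linear subspace, then
$\Omega_X=\bigoplus_p\Omega^p_X$ denotes the algebra of polynomial differential
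forms on $X$. It is an $R$-module by restriction.

\subsection{The critical set}\label{ss:ideal}
A $\C$-linear derivation $\theta$ of $R$ is \emph{logarithmic} if $Q$ divides
$\theta(Q)$. Since $\theta(Q)\equiv\theta(f_i)\,Q/f_i$ modulo $f_i$, this holds
exactly when $f_i$ divides $\theta(f_i)$ for all $i$. Write $\Der(\A)$ for the
module of such derivations. For $\theta\in\Der(\A)$, the pairing
$\ip{\theta,\omega_\la}=\sum_i\la_i\theta(f_i)/f_i$ is a polynomial. As in
\cite[\S3.2]{CDFV}, set
\begin{equation}\label{eq:ideal}
I_\la=\{\ip{\theta,\omega_\la}\colon\theta\in\Der(\A)\}\subseteq R,
\qquad \OSigma_\la=V(I_\la)\subseteq V .
\end{equation}
The derivations $Q\,\partial/\partial x_j$ are logarithmic, so
$\OSigma_\la\cap M=\Sigma_\la$.

\subsection{The complex}
For $J=\{i_1<\dots<i_k\}\subseteq\{1,\dots,n\}$, write
$\omega_J=\omega_{i_1}\wedge\dots\wedge\omega_{i_k}$, with
$\omega_\emptyset=1$.

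\begin{definition}
Let $B$ be the algebra of rational forms on $V$ generated by $A$ and
$\Omega_V$. Its $p$-forms make up the finitely generated $R$-module
\[
B^p=\sum_{|J|\le p}\omega_J\wedge\Omega_V^{p-|J|}.
\]
Left multiplication by $\omega_\la$ gives a complex of $R$-modules
$(B,\omega_\la)$.
\end{definition}

The cohomology of this complex is related both to resonance and to the
critical set.

\begin{lemma}\label{lem:summand}
The vector space $H^p(A,\omega_\la)$ is a direct summand of
$H^p(B,\omega_\la)$.
\end{lemma}

\begin{proof}
Grade $B$ by total degree, in which each $x_j$ and each $\d x_j$ has degree
$1$. The forms $\omega_i$ have total degree $0$, so multiplication by
$\omega_\la$ preserves this grading. The only polynomial forms of total degree
$0$ are the constants, so the part of $B$ of total degree $0$ is $A$.
\end{proof}

\begin{lemma}\label{lem:ann}
The ideal $I_\la$ annihilates $H^p(B,\omega_\la)$ for every $p$.
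\end{lemma}

\begin{proof}
Let $\theta\in\Der(\A)$. Contraction $\iota_\theta$ is an antiderivation of the
algebra of rational forms. It preserves $\Omega_V$ and sends $\omega_i$ to
$\theta(f_i)/f_i\in R$, so it preserves $B$. The usual Koszul identity
\[
\iota_\theta(\omega_\la\wedge\eta)+\omega_\la\wedge\iota_\theta\eta
=\ip{\theta,\omega_\la}\,\eta
\]
shows that multiplication by $\ip{\theta,\omega_\la}$ is null-homotopic on
$(B,\omega_\la)$.
\end{proof}

\subsection{Projective dimension}
The third property takes the place of the tame hypothesis.

\begin{proposition}\label{prop:pd}
For every central arrangement and every $p\ge0$, we have $\pd_RB^p\le p$.
\end{proposition}

\begin{proof}
A \emph{flat} is an intersection of hyperplanes of $\A$, with $V$ itself
included. Call $J$ a \emph{basis} of the flat $X$ if the $f_i$ with $i\in J$
are a basis for the linear forms vanishing on $X$. If $J$ is not a basis of any
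flat, then these $f_i$ are dependent and $\omega_J=0$. Let $A_X$ be the
$\C$-span of the forms $\omega_J$, where $J$ runs over the bases of $X$.

List the flats $X_1,\dots,X_m$ in order of weakly increasing codimension, and
put
\[
F_s=\sum_{r\le s}A_{X_r}\wedge\Omega_V,\qquad\text{so that}\qquad
0=F_0\subseteq F_1\subseteq\dots\subseteq F_m=B .
\]
Fix $s\ge1$, and let $X=X_s$ and $k=\codim X$. We claim that there is an
isomorphism of $R$-modules
\begin{equation}\label{eq:gr}
\mu\colon A_X\otimes_\C\Omega_X\longrightarrow F_s/F_{s-1},\qquad
\alpha\otimes(\beta|_X)\longmapsto[\alpha\wedge\beta]
\quad(\beta\in\Omega_V).
\end{equation}

To see that $\mu$ is well defined, let $J$ be a basis of $X$, and suppose that
$\beta|_X=0$. Then $\beta$ lies in the ideal of $\Omega_V$ generated by the
$f_i$ and $\d f_i$ with $i\in J$. For such $i$,
\[
\omega_J\wedge\d f_i=0\qquad\text{and}\qquad
f_i\,\omega_J=\pm\,\omega_{J\setminus\{i\}}\wedge\d f_i\in F_{s-1},
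\]
because $J\setminus\{i\}$ is a basis of a flat of codimension $k-1$. Hence
$\omega_J\wedge\beta\in F_{s-1}$. The map $\mu$ is $R$-linear and surjective by
construction.

For injectivity, we take a residue along $X$. Choose linear coordinates
$y_1,\dots,y_k$, $z_1,\dots,z_{\ell-k}$ with $X=\{y=0\}$, and view forms on $X$
as forms in the variables $z$. Let $\sigma(\eta)$ be the limit as $t\to0$, at a
general point of $V$, of the pullback of $\eta$ under $(y,z)\mapsto(ty,z)$. On
the generators of $B$, we find
\[
\sigma(\beta)=\beta|_X\quad(\beta\in\Omega_V),\qquad
\sigma(\omega_i)=
\begin{cases}
\omega_i&\text{if $X\subseteq H_i$,}\\
\omega_i|_X&\text{if $X\not\subseteq H_i$.}
\end{cases}
\]
So the limit exists on all of $B$, and $\sigma$ is an algebra homomorphism from
$B$ to the rational forms. Among the values displayed, only the $\omega_i$ with
$X\subseteq H_i$ involve any $\d y_j$. Let $\res(\eta)$ be the sum of those
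terms of $\sigma(\eta)$ that contain all of $\d y_1,\dots,\d y_k$.

If $J$ is a basis of $X_r$ with $r<s$, then $|J|\le k$ and $J$ is not a basis
of $X$. So fewer than $k$ of the hyperplanes indexed by $J$ contain $X$, and
$\res(\omega_J\wedge\Omega_V)=0$. Thus $\res$ vanishes on $F_{s-1}$. The
composite $\res\circ\mu$ is therefore defined, and it sends
$\alpha\otimes\gamma$ to $\alpha\wedge\gamma$. This map is injective, since the
forms in $A_X$ involve only $y$ and $\d y$, while those in $\Omega_X$ involve
only $z$ and $\d z$. The claim follows.

Now take $p$-forms in \eqref{eq:gr}. We obtain a finite filtration of $B^p$
with quotients $A_X\otimes_\C\Omega_X^{p-k}$, where $k=\codim X$. Such a
quotient is zero if $k>p$. Otherwise it is a direct sum of copies of
$R/(y_1,\dots,y_k)$, which has a Koszul resolution of length $k\le p$. Since
the condition $\pd_R\le p$ is preserved by extensions, it holds for $B^p$.
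\end{proof}

\section{Resonance bounds the codimension of the critical set}\label{sec:main}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $\A$ be any central arrangement of $n$ hyperplanes in $V$, and let
$\la\in\C^n$. If $H^p(A(\A),\omega_\la)\ne0$, then $\OSigma_\la$ is nonempty
and has codimension at most $p$ in $V$.
\end{theorem}

This contains Theorem~4.1 of \cite{CDFV}, as well as the statement for
arrangements of rank $3$ given there as Corollary~4.2. The proof needs one
lemma from commutative algebra.

\begin{lemma}\label{lem:acyclic}
Let $0\to N^0\xrightarrow{\delta}N^1\xrightarrow{\delta}\cdots$ be a complex of
finitely generated modules over a polynomial ring $T=\C[t_1,\dots,t_d]$, with
$\pd_TN^j\le j$ for all $j$. If $q$ is the least integer with $H^q(N)\ne0$,
then every associated prime of $H^q(N)$ has height at most $q$.
\end{lemma}

\begin{proof}
Put $C^0=N^0$ and $C^j=N^j/\delta N^{j-1}$ for $j\ge1$. For $1\le j\le q$, the
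vanishing of $H^{j-1}(N)$ gives an exact sequence
\[
0\longrightarrow C^{j-1}\xrightarrow{\ \delta\ }N^j\longrightarrow C^j
\longrightarrow0 .
\]
Hence $\pd_TC^j\le\max(\pd_TN^j,\,1+\pd_TC^{j-1})$, and by induction
$\pd_TC^q\le q$.

An associated prime $\p$ of $H^q(N)\subseteq C^q$ is also associated to $C^q$,
so $\depth C^q_\p=0$. The Auslander--Buchsbaum formula
\cite[Theorem~19.9]{Eis} states that $\pd L+\depth L=\dim T_\p$ for every
nonzero finitely generated module $L$ over the regular local ring $T_\p$.
Taking $L=C^q_\p$ gives $\dim T_\p=\pd_{T_\p}C^q_\p\le q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:summand}, $H^p(B,\omega_\la)\ne0$. Let $q\le p$ be the least
integer with $H^q(B,\omega_\la)\ne0$, and let $\p\subset R$ be an associated
prime of this module. By Proposition~\ref{prop:pd} and
Lemma~\ref{lem:acyclic}, the variety $V(\p)$ has codimension at most $q$. By
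Lemma~\ref{lem:ann}, $I_\la\subseteq\p$, so $V(\p)\subseteq\OSigma_\la$.
\end{proof}

\section{An example and a complement}\label{sec:examples}

Three lines in the plane are enough to show how $B$ differs from
$\Omega^\bullet(\A)$, and why Theorem~\ref{thm:main} must be stated for
$\OSigma_\la$ rather than $\Sigma_\la$.

\begin{example}
Let $Q=xy(x+y)$. The nonzero quotients in the filtration of $B^1$ are
$\Omega^1_V$, $R/(x)$, $R/(y)$ and $R/(x+y)$. The module $B^1$ has rank $2$ and
is minimally generated by $\omega_1,\omega_2,\omega_3$, so $\pd_RB^1=1$. In
contrast, $\Omega^1(\A)$ is free. It contains the form $(y\,\d x-x\,\d y)/Q$,
which has total degree $-1$ and so is not in $B$.

Suppose that $\la\ne0$ and $\la_1+\la_2+\la_3=0$. The relation
$(\omega_1-\omega_3)\wedge(\omega_2-\omega_3)=0$ shows that
$H^1(A,\omega_\la)\ne0$. Using the basis $x\partial_x+y\partial_y$,
$x^2\partial_x-y^2\partial_y$ of $\Der(\A)$, we find
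$I_\la=(\la_1y-\la_2x)$. Thus $\OSigma_\la$ is a line, and the bound of
Theorem~\ref{thm:main} is attained. For $\la=(1,-1,0)$ this line is $H_3$, and
$\Sigma_\la$ is empty.
\end{example}

There is a second description of $\OSigma_\la$. Assume that $\A$ is essential,
meaning that the $f_i$ span $V^*$. Let $\OSigma$ be the closure in
$V\times\C^n$ of $\Sigma=\{(x,\la)\colon x\in\Sigma_\la\}$. By
\cite[Theorem~2.9]{CDFV}, the fibre of $\OSigma$ over $\la$ is $\OSigma_\la$.
Our method bounds the codimension of this fibre without using that theorem.

\begin{proposition}
If $\A$ is essential and $H^p(A,\omega_\la)\ne0$, then the fibre of $\OSigma$
over $\la$ is nonempty and has codimension at most $p$ in $V$.
\end{proposition}

\begin{proof}
Let $K=B\otimes_\C\C[a_1,\dots,a_n]$, with differential given by multiplication
by $\sum_ia_i\omega_i$. The homotopy in Lemma~\ref{lem:ann} shows that the
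cohomology of $K$ is supported on the closed set
$Z=\{(x,a)\colon x\in\OSigma_a\}$, whose part over $M$ is $\Sigma$.

Given $x\in V$, let $X$ be the smallest flat containing $x$, and choose
coordinates $(y,z)$ with $X=\{y=0\}$. Let $g$ be the product of those $f_i$
that do not vanish at $x$. The derivations $g\,\partial/\partial z_j$ and
$g\sum_jy_j\,\partial/\partial y_j$ are logarithmic. So every $(x,a)\in Z$
satisfies
\[
\sum_{f_i(x)\ne0}\frac{a_i}{f_i(x)}\frac{\partial f_i}{\partial z_j}=0
\quad(1\le j\le\dim X),\qquad\sum_{f_i(x)=0}a_i=0 .
\]
The first $\dim X$ equations in $a$ are independent, because $\A$ is essential.
If $X\ne V$, the last is nontrivial and involves different variables. Thus
$\dim Z\le n$ and $\dim(Z\setminus\Sigma)<n$.

Apply Lemma~\ref{lem:acyclic} to $K$, over the ring $R[a_1,\dots,a_n]$. It
shows that $H^q(K)=0$ for $q<\ell$, and that each component of the support of
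$H^\ell(K)$ has dimension at least $n$, hence lies in $\OSigma$. At a point
$(x,\la)\notin\OSigma$, the localization of $K$ is therefore a bounded exact
complex of flat $\C[a_1,\dots,a_n]$-modules. It stays exact when we set
$a=\la$, which means that $(B,\omega_\la)$ is exact at $x$. Consequently, the
variety $V(\p)$ found in the proof of Theorem~\ref{thm:main} lies in the fibre
of $\OSigma$ over $\la$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bath}
D.~Bath, \emph{Hyperplane arrangements satisfy (un)twisted logarithmic
comparison theorems, applications to $\mathcal{D}_X$-modules},
arXiv:2202.01462.

\bibitem{CDFV}
D.~Cohen, G.~Denham, M.~Falk and A.~Varchenko, \emph{Critical points and
resonance of hyperplane arrangements}, Canad. J. Math. \textbf{63} (2011),
1038--1057; arXiv:0907.0896. Numbering refers to the arXiv version.

\bibitem{CDFV2}
D.~Cohen, G.~Denham, M.~Falk and A.~Varchenko, \emph{Vanishing products of
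one-forms and critical points of master functions}, Arrangements of
Hyperplanes---Sapporo 2009, Adv. Stud. Pure Math. \textbf{62} (2012), 75--107.

\bibitem{CV}
D.~Cohen and A.~Varchenko, \emph{Resonant local systems on complements of
discriminantal arrangements and $\mathfrak{sl}_2$ representations}, Geom.
Dedicata \textbf{101} (2003), 217--233.

\bibitem{Del}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40}
(1971), 5--57.

\bibitem{Dim}
A.~Dimca, \emph{Characteristic varieties and logarithmic differential
$1$-forms}, Compos. Math. \textbf{146} (2010), 129--144; arXiv:0805.4377.

\bibitem{Dol}
I.~Dolgachev, \emph{Logarithmic sheaves attached to arrangements of
hyperplanes}, J. Math. Kyoto Univ. \textbf{47} (2007), 35--64;
arXiv:math/0508044.

\bibitem{Dup}
C.~Dupont, \emph{The Orlik--Solomon model for hypersurface arrangements}, Ann.
Inst. Fourier \textbf{65} (2015), 2507--2545; arXiv:1302.2103.

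\bibitem{Eis}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
Grad. Texts in Math. \textbf{150}, Springer, 1995.

\bibitem{Far}
M.~Farber, \emph{Topology of closed one-forms}, Math. Surveys Monogr.
\textbf{108}, Amer. Math. Soc., 2004.

\bibitem{OT}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math.
Wiss. \textbf{300}, Springer, 1992.

\bibitem{OT95}
P.~Orlik and H.~Terao, \emph{The number of critical points of a product of
powers of linear functions}, Invent. Math. \textbf{120} (1995), 1--14.

\bibitem{PS}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie
locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem{SV}
V.~Schechtman and A.~Varchenko, \emph{Arrangements of hyperplanes and Lie
algebra homology}, Invent. Math. \textbf{106} (1991), 139--194.

\bibitem{ScV}
I.~Scherbak and A.~Varchenko, \emph{Critical points of functions,
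$\mathfrak{sl}_2$ representations, and Fuchsian differential equations with
only univalued solutions}, Mosc. Math. J. \textbf{3} (2003), 621--645.

\bibitem{Var}
A.~Varchenko, \emph{Critical points of the product of powers of linear
functions and families of bases of singular vectors}, Compositio Math.
\textbf{97} (1995), 385--401.

\bibitem{WY}
J.~Wiens and S.~Yuzvinsky, \emph{De Rham cohomology of logarithmic forms on
arrangements of hyperplanes}, Trans. Amer. Math. Soc. \textbf{349} (1997),
1653--1662.

\bibitem{Yuz}
S.~Yuzvinsky, \emph{Cohomology of the Brieskorn--Orlik--Solomon algebras},
Comm. Algebra \textbf{23} (1995), 5339--5354.

\end{thebibliography}

\end{document}
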